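# A counting proof of the BFC-theorem for word values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detomi, Morigi and Shumyatsky proved that if every value of a multilinear commutator word $w$ in a group $G$ has at most $m$ conjugates, then the derived subgroup of $w(G)$ is finite of bounded order. We prove their theorem, in its general relative form, by one double count followed by Schur's theorem. The proof uses no property of $w$, so the theorem holds for every group word. We also obtain an explicit bound depending on $m$ alone.

## 1. Introduction

For a group word $w$ in $n$ variables and a group $G$, let $G_w$ be the set of values of $w$ in $G$, and let $w(G)=\langle G_w\rangle$. We write $x^g=g^{-1}xg$, and $x^G$ for the conjugacy class of $x$. Commutators are defined by
$$[x,a]=x^{-1}x^a=(a^x)^{-1}a .$$
A quantity is *$(m,n)$-bounded* if it is finite and bounded by a function of $m$ and $n$.

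### Known results

B. H. Neumann [7] proved that if all conjugacy classes of $G$ have size at most $m$, then $G'$ is finite. Wiegold [9] gave the first explicit bound for $|G'|$; see Guralnick and Maróti [6] for a much stronger one. Dierings and Shumyatsky obtained analogues in which only commutators [4], or only squares [5], are assumed to have small classes.

Detomi, Morigi and Shumyatsky extended [4] to multilinear commutators, the words obtained by nesting commutators in distinct variables.

**Theorem A** ([2, Theorem 4.1]). *Let $w$ be a multilinear commutator in $n$ variables. Suppose that $w(G)\le K\le G$ and that $|a^K|\le m$ for all $a\in G_w$. Then $[w(K),w(G)]$ has $(m,n)$-bounded order.*

The cases $K=G$ and $K=w(G)$ are Theorems 1.2 and 1.3 of [2]:

1. If $|a^G|\le m$ for all $a\in G_w$, then $w(G)'$ has $(m,n)$-bounded order.
2. If $|a^{w(G)}|\le m$ for all $a\in G_w$, then $[w(w(G)),w(G)]$ has $(m,n)$-bounded order.

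The proof in [2] first chooses a word value with a class of maximal size, in the manner of Wiegold. This controls $w$ on one tuple of cosets of a subgroup of bounded index. Expansion identities for multilinear commutators then extend this control to all tuples, by an induction over subsets of the variables. The same method is used for a later strengthening [3, Proposition 2.1], and I know of no simpler proof in the literature.

### What is new

We give a short, direct proof of the following statement.

**Theorem 1.** *Let $w$ be any group word in $n$ variables, let $K$ be a group, and put*
$$X=\{x\in K: |x^K|\le m\}.$$
*If $K_w\subseteq X$, then $[\langle X\rangle,w(K)]$ has $(m,n)$-bounded order.*

Under the hypotheses of Theorem A we have $K_w\subseteq G_w\subseteq X$, and hence $w(G)\le\langle X\rangle$. Thus **Theorem 1 implies Theorem A, and statements 1 and 2, for every word $w$**. In [2] it was considered "unlikely that results of similar nature for arbitrary words hold".

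The new idea is to count the commutators $[x,a]$ with $x\in X$ and $a\in K_w$. Each of them is produced by a fixed positive proportion of all substitutions into $w$, while one substitution produces at most $m$ of them. This count replaces the maximal-class argument, the expansion identities and the induction.

Section 2 contains the whole proof. The only result quoted is the following textbook theorem, which is also used in [2] and [3].

**Schur's theorem** ([8, 10.1.4 and its proof]). *If the centre of a group $T$ has finite index $t$, then $T'$ has $t$-bounded order and exponent dividing $t$.*

Section 3 is not needed for Theorem A. It makes the bound explicit, removes its dependence on the word, and allows the variables to range over arbitrary subgroups. To my knowledge, these refinements and the extension to all words are also new.

## 2. Proof of Theorem 1

Put
$$S=\{[x,a]: x\in X,\ a\in K_w\}.$$

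**Step 1: $|S|\le m\,(m!)^n$.**

Let $s_1,\dots,s_r$ be distinct elements of $S$. Write $s_i=[x_i,w(\mathbf g_i)]$ with $x_i\in X$ and $\mathbf g_i\in K^n$. Let $M_i$ be the kernel of the conjugation action of $K$ on the class $x_i^K$. It is a normal subgroup of index at most $m!$. Say that a tuple $\mathbf h\in K^n$ *matches* $i$ if $\mathbf h\equiv\mathbf g_i\pmod{M_i}$ in every coordinate.

*Each tuple matches at most $m$ indices.* Fix $\mathbf h$ and put $a=w(\mathbf h)$. If $\mathbf h$ matches $i$, then $a\equiv w(\mathbf g_i)\pmod{M_i}$, so $x_i^{\,a}=x_i^{\,w(\mathbf g_i)}$. Therefore
$$s_i=[x_i,a]=(a^{x_i})^{-1}a .$$
Since $a$ has at most $m$ conjugates, the right-hand side takes at most $m$ values. The $s_i$ are distinct, so the claim follows.

*Each index is matched by many tuples.* Let $R$ be a transversal in $K$ of the finite-index subgroup $M_1\cap\dots\cap M_r$. Every coset of $M_i$ contains exactly $|R|/|K:M_i|$ elements of $R$. Hence at least $(|R|/m!)^n$ tuples in $R^n$ match $i$.

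Counting the matching pairs $(\mathbf h,i)$ with $\mathbf h\in R^n$ in both ways gives
$$r\left(\frac{|R|}{m!}\right)^{n}\le m\,|R|^n .$$
Thus $r\le m\,(m!)^n$, as required.

**Step 2: $[\langle X\rangle,w(K)]$ has bounded order.**

The sets $X$ and $K_w$ are closed under conjugation. Hence so is $S$, and $\langle S\rangle$ is normal in $K$. Modulo $\langle S\rangle$, every element of $X$ commutes with every element of $K_w$. It follows that
$$[\langle X\rangle,w(K)]=\langle S\rangle .$$

Write each $s\in S$ as $[x_s,a_s]$ with $x_s\in X$ and $a_s\in K_w\subseteq X$, and let $T=\langle x_s,a_s: s\in S\rangle$. The centralizer in $T$ of each of these generators has index at most $m$, so $|T:Z(T)|\le m^{2|S|}$. By Step 1 and Schur's theorem, $T'$ has $(m,n)$-bounded order. Since $\langle S\rangle\le T'$, the proof is complete. $\qquad\blacksquare$

The application of Schur's theorem in Step 2 is standard; compare [2, Lemma 2.2].

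## 3. Refinements

Throughout this section, $K$ is a group and $X=\{x\in K:|x^K|\le m\}$.

### An explicit bound, independent of the word

The following lemma is an explicit form of Step 2. Its sorting argument is the one behind Dicman's lemma.

**Lemma 2.** *Let $S$ be a finite subset of $K$ that is closed under conjugation and consists of commutators $[x,a]$ with $x,a\in X$. Then $|\langle S\rangle|\le m^{2|S|}$.*

*Proof.* For $x,a\in X$, the centre of $\langle x,a\rangle$ has index at most $m^2$. By Schur's theorem, $[x,a]$ has order at most $m^2$.

Write $S=\{s_1,\dots,s_k\}$. Since these elements have finite order, each $g\in\langle S\rangle$ is a product $s_{i_1}\cdots s_{i_\ell}$ without inverses. Among all such expressions for $g$ of the same length $\ell$, choose one whose sequence of indices is lexicographically least.

An adjacent pair $s_js_i$ with $j>i$ could be replaced by $s_i\,s_j^{s_i}$, giving a smaller sequence. So the indices are nondecreasing. Thus $\langle S\rangle=\langle s_1\rangle\cdots\langle s_k\rangle$, which has at most $m^{2k}$ elements. $\qquad\blacksquare$

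**Theorem 3.** *In Theorem 1, and hence in Theorem A, the order of the subgroup in question is at most*
$$m^{\,2m\,(m!)^{k}},\qquad\text{where } k=\min\{n,\ 2m^2+1\}.$$
*In particular, it is bounded in terms of $m$ alone.*

*Proof.* For a word $u$, put $S_u=\{[x,a]:x\in X,\ a\in K_u\}$. By Lemma 2 it suffices to show that $|S_w|\le m\,(m!)^k$. Step 1 gives $|S_w|\le m\,(m!)^n$. For the other bound, we replace $w$ by boundedly many words in $d=m^2$ variables.

Let $F$ be the free group of rank $d$. For each homomorphism $\varphi:F\to\mathrm{Sym}(m)$ and each $\sigma\in\varphi(F_w)$, choose one $u\in F_w$ with $\varphi(u)=\sigma$. The set $U$ of chosen elements has size at most $(m!)^{d+1}$.

Each $u\in U$ has the form $w(u_1,\dots,u_n)$ with $u_j\in F$. It is therefore a word in $d$ variables with $K_u\subseteq K_w\subseteq X$. Step 1, applied to $u$, gives $|S_u|\le m\,(m!)^d$.

We claim that $S_w\subseteq\bigcup_{u\in U}S_u$. Let $x\in X$ and $a\in K_w$. Let $\rho:K\to\mathrm{Sym}(m)$ be the action on $x^K$, with fixed points added if $|x^K|<m$. A finite group $Q$ can be generated by at most $\log_2|Q|$ elements, and $|\rho(K)|\le m!\le 2^d$. So there is a homomorphism $\theta:F\to K$ such that $\varphi=\rho\circ\theta$ maps $F$ onto $\rho(K)$.

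Since $\rho(a)$ is a $w$-value in $\rho(K)$, it lies in $\varphi(F_w)$. Thus $\rho(a)=\rho(\theta(u))$ for some $u\in U$. As $\theta(u)\in K_u$, we get $[x,a]=[x,\theta(u)]\in S_u$, proving the claim.

It follows that $|S_w|\le |U|\,m\,(m!)^d\le m\,(m!)^{2d+1}$. $\qquad\blacksquare$

We have not tried to optimize this bound. In the classical case, where $w$ is a single variable, the bound in [6] is far better.

### Variables ranging over subgroups

**Theorem 4.** *Let $w$ be any word in $n$ variables and let $A_1,\dots,A_n$ be subgroups of $K$. Suppose that*
$$Y=\{w(g_1,\dots,g_n): g_j\in A_j\}\subseteq X,$$
*and let $Y^K$ be the set of all conjugates of elements of $Y$. Then*
$$\bigl|[\langle X\rangle,\langle Y^K\rangle]\bigr|\le m^{\,2m^3(m!)^n}.$$

*Proof.* Apply the argument of Step 1 to $S_0=\{[x,a]:x\in X,\ a\in Y\}$, taking all tuples in $A_1\times\dots\times A_n$. Replace $R^n$ by $R_1\times\dots\times R_n$, where $R_j$ is a transversal of $A_j\cap M_1\cap\dots\cap M_r$ in $A_j$.

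Each tuple still matches at most $m$ indices, because $Y\subseteq X$. The proportion of tuples matching $i$ is
$$\prod_{j=1}^n|A_j:A_j\cap M_i|^{-1}\ge (m!)^{-n}.$$
Hence $|S_0|\le m\,(m!)^n$.

The set $S=\{[x,a]:x\in X,\ a\in Y^K\}$ consists of the conjugates of elements of $S_0$. A commutator of two elements of $X$ has at most $m^2$ conjugates, so $|S|\le m^3(m!)^n$. As in Step 2, $[\langle X\rangle,\langle Y^K\rangle]=\langle S\rangle$, and Lemma 2 gives the bound. $\qquad\blacksquare$

When $w$ is a multilinear commutator and the $A_j$ are normal, Theorem 4 gives [3, Proposition 2.1]. When $w$ is a single variable, it gives the theorem of Acciarri and Shumyatsky [1]: if every element of a subgroup $A\le K$ has at most $m$ conjugates in $K$, then $\langle A^K\rangle'$ has $m$-bounded order.

## References

[1] C. Acciarri and P. Shumyatsky, *A stronger form of Neumann's BFC-theorem*, Israel J. Math. **242** (2021), 269–278. arXiv:2003.09933.

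[2] E. Detomi, M. Morigi and P. Shumyatsky, *BFC-theorems for higher commutator subgroups*, Q. J. Math. **70** (2019), 849–858. Numbering follows arXiv:1803.04202.

[3] E. Detomi, M. Morigi and P. Shumyatsky, *On groups with BFC-covered word values*, J. Algebra **659** (2024), 132–147. arXiv:2401.01420.

[4] G. Dierings and P. Shumyatsky, *Groups with boundedly finite conjugacy classes of commutators*, Q. J. Math. **69** (2018), 1047–1051.

[5] G. Dierings and P. Shumyatsky, *Groups in which squares have boundedly many conjugates*, J. Group Theory **22** (2019), 133–136.

[6] R. M. Guralnick and A. Maróti, *Average dimension of fixed point spaces with applications*, Adv. Math. **226** (2011), 298–308.

[7] B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. **29** (1954), 236–248.

[8] D. J. S. Robinson, *A Course in the Theory of Groups*, 2nd ed., Graduate Texts in Mathematics 80, Springer, New York, 1996.

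[9] J. Wiegold, *Groups with boundedly finite classes of conjugate elements*, Proc. Roy. Soc. London Ser. A **238** (1957), 389–401.
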